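\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xb}{\overline{\mathcal{X}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}

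\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title{$\Lambda$-adic de Rham cohomology without the ordinary projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cais attached to the tower $X_1(Np^r)$ a left exact sequence of Iwasawa modules over $\Z_p[\mu_{p^\infty}]$, the $\Lambda$-adic Hodge filtration, and proved exactness, freeness and control theorems for its ordinary part. We prove such theorems for the entire sequence, over the same coefficient ring, for every prime $p$ and with no condition on slopes or residual representations. The sequence is short exact and its terms are countable products of copies of the Iwasawa algebra. Their coinvariants embed in the cohomology at level $\Gamma_1(Np^r)\cap\Gamma_0(p^\infty)$, with a cokernel that we determine exactly. The last term is free of rank one over the full Hecke algebra, so the Hodge filtration splits Hecke-equivariantly.
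\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Hida \cite{Hida} showed that the ordinary part of the \'etale cohomology of the tower $X_r:=X_1(Np^r)$ is finite free over the Iwasawa algebra, and that its coinvariants give back the ordinary cohomology at each level. Ohta \cite{Ohta} found the Hodge counterpart of this theorem, and Cais \cite{C1} the de Rham counterpart.

We recall Cais's construction. Put $R_r:=\Z_p[\mu_{p^r}]$ and $R:=\bigcup_rR_r$. On the Katz--Mazur model $\X_r$ of $X_r$ over $R_r$, the differential maps $\OO$ to the dualizing sheaf $\omega$. The hypercohomology of this complex is a lattice in de Rham cohomology, with Hodge filtration
\begin{equation}\label{finite}
0\to H^0(\X_r,\omega)\to H^1(\X_r/R_r)\to H^1(\X_r,\OO)\to0 .
\end{equation}
After tensoring with $R$, the limit under trace maps is a left exact sequence
\begin{equation}\label{limit}
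0\to H^0(\omega)\to H^1_{\dR}\to H^1(\OO)
\end{equation}
of modules over the Iwasawa algebra $\Lambda_R$ of the diamond operators. The main theorem of \cite{C1} concerns the image of \eqref{limit} under Hida's idempotent $e^*$, for $p>2$ and $N>3$. That image is short exact, its terms are finite free over $\Lambda_R$, and its coinvariants are the ordinary part of \eqref{finite} over $R$.

The subsequent integral theory in \cite{C2}, like that of Wake \cite{Wake} and the higher Hida theory of Boxer and Pilloni \cite{BP}, also treats ordinary parts. Families of finite slope in coherent and de Rham cohomology have been constructed with $p$ inverted \cite{BP,AI}. The closest integral result without a slope condition is due to Rodr\'iguez Camargo \cite{RC}. For the tower of \emph{full} level $p^r$, which is perfectoid, he identifies trace-compatible integral cusp forms of weight two with the dual of completed cohomology. Colmez and Wang \cite{CW} obtain a Hodge--Tate sequence for the unipotent invariants of completed cohomology, again with $p$ inverted.

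To our knowledge the structure of \eqref{limit} itself has remained open, and so has its exactness on the right. The difficulty is that $R$ is neither discretely valued nor complete. A decreasing chain of $R$-lattices can be bounded below without stabilizing, and then $\varprojlim^1$ need not vanish. Comparison theorems that hold only in the sense of almost mathematics cannot exclude this.

\subsection{Results}

Fix a prime $p$ and an integer $N$ prime to $p$ with $Np>4$. Let $\X_r$ be the normalization of the $j$-line over $R_r$ in $X_r$; for $N\ge4$ this is the model above. Put $\Delta_r:=1+p^r\Z_p$. Let $\nu:=1$ if $p$ is odd and $\nu:=2$ if $p=2$, and set $\Lambda_R:=\varprojlim_rR[\Delta_\nu/\Delta_r]$. Projective limits carry the limit of the discrete topologies.

\begin{theorem}\label{A}
The three projective systems defining \eqref{limit} satisfy the Mittag-Leffler condition, and the sequence
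\[
0\to H^0(\omega)\to H^1_{\dR}\to H^1(\OO)\to0
\]
is exact. Each term is isomorphic, as a topological $\Lambda_R$-module, to a countably infinite product of copies of $\Lambda_R$.
\end{theorem}

In particular, the image of $H^1_{\dR}$ at any finite level is a lattice of full rank.

Coinvariants of these modules have infinite rank, so they cannot be the cohomology of a single curve. The curves to compare them with are the $\X_{r,t}:=\X_t/\Delta_r$, of level $\Gamma_1(Np^r)\cap\Gamma_0(p^t)$, for $t\ge r$. For each term $\bH$ of \eqref{limit}, let $\bH_{r,\infty}$ be the analogous limit formed from the tower $\{\X_{r,t}\}_t$. Let $\bH_{\Delta_r}$ be the quotient of $\bH$ by the closure of $\sum_{\delta\in\Delta_r}(\delta-1)\bH$. For a finite free module, this operation is the tensor product with $R[\Delta_\nu/\Delta_r]$. Write $\widehat R$ for the $p$-adic completion of $R$.

\begin{theorem}\label{B}
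Let $r\ge\nu$. The trace maps induce an isomorphism $H^1(\OO)_{\Delta_r}\simeq H^1(\OO)_{r,\infty}$. For $\bH=H^0(\omega)$ and $\bH=H^1_{\dR}$ they induce an exact sequence
\[
0\to\bH_{\Delta_r}\to\bH_{r,\infty}\to\widehat R\to0 .
\]
\end{theorem}

Being traces, the comparison maps commute with the Hecke operators and with the semilinear action of $\Gal(\Q_p(\mu_{p^\infty})/\Q_p)$. On ordinary parts the term $\widehat R$ disappears and the tower $\{\X_{r,t}\}_t$ can be replaced by $\X_r$. This recovers Cais's theorem, apart from his numerical formula for the rank (Corollary \ref{ordinary}).

Let $\HH_r^*$ be the $\Z_p$-algebra generated by all adjoint Hecke and diamond operators in weight two and level $Np^r$, and put $\HH_R^*:=\varprojlim_r\HH^*_r\otimes R$.

\begin{theorem}\label{C}
The $\HH_R^*$-module $H^1(\OO)$ is free of rank one, with a canonical generator. Hence $H^1_{\dR}\simeq H^0(\omega)\oplus\HH_R^*$ as $\HH_R^*$-modules.
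\end{theorem}

The main geometric input is the following statement, in which $I_r^\infty$ is the component of the special fiber of $\X_r$ through the cusp $\infty$.

\begin{theorem}\label{D}
Assume $N\ge4$. Suppose an \'etale $\F_p$-torsor on $X_{r,\Qpbar}$ is unramified at the generic point of $I_r^\infty$. Then for large $s$ its pullback to $X_{s,\Qpbar}$ extends to an \'etale torsor on all of $\X_s\otimes\overline{\Z}_p$.
\end{theorem}

\subsection{Overview of the article}

We work with the dual objects. Let
\begin{equation}\label{direct}
0\to W\to D\to E\to0
\end{equation}
be the direct limit under pullback of the sequences \eqref{finite} tensored with $R$. The terms at level $r$ are denoted $W_r,D_r,E_r$. Since \eqref{finite} is self-dual and trace is adjoint to pullback,
\begin{equation}\label{dual}
H^0(\omega)=E^\vee,\qquad H^1_{\dR}=D^\vee,\qquad H^1(\OO)=W^\vee,
\end{equation}
where $M^\vee:=\Hom_R(M,R)$. In \S\ref{sec:coh} we show that $W$ and $E$ are free over $R$ and have no higher cohomology for the groups $\Delta_r$. In \S\ref{sec:main} we deduce Theorems \ref{A}--\ref{C} by commutative algebra.

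The hard case is the freeness of $E$. It amounts to showing that an almost integral class is integral. The Hodge--Tate map converts such a class into $\F_p$-torsors that are unramified along $I_r^\infty$. Theorem \ref{D} shows that these torsors come from integral classes, which we subtract. What remains becomes integral in the tower of full level, by \cite{Lurie,RC}, and we descend by flatness.

Theorem \ref{D} is proved in \S\ref{sec:covers}. The idea of detecting \'etale classes near the cusp $\infty$ underlies the Kirillov model of \cite{CW}. One step of our proof adapts to torsors Buzzard's analytic continuation of eigenforms \cite{Buzzard}. The use of almost surjective traces in \S\ref{sec:diamond} follows Tate \cite{Tate}. The standard facts on integral models that we use are listed in the Appendix as (A1)--(A6).

\subsection{Notation}

We write $K_r$ and $K$ for the fraction fields of $R_r$ and $R$, and $k:=\overline{\F}_p$. We fix embeddings of $\overline{\Q}$ into $\mathbf C$ and $\Qpbar$, and use the models over $\Q$ for which $q$-expansions at $\infty$ are rational. The generic fiber of $\X_{r,t}$ is $X_{r,t}$, and $Y_r:=X_{r,r+1}$. The curve of level $\Gamma_1(N)\cap\Gamma(p^r)$ is $\wt X_r$, with normal model $\wt\X_r$ over $R_r$. A bar over a model denotes its geometric special fiber. The maps induced by $z\mapsto z$, $z\mapsto pz$ and $z\mapsto z+u$, for $u\in\Z[1/p]/\Z=\Q_p/\Z_p$, are $\rho$, $\sigma$ and $\tau_u$. Direct limits are taken along $\rho^*$.

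\emph{We assume $N\ge4$, except in \S\ref{sec:small}.}

\section{\'Etale covers of modular curves and their reduction}\label{sec:covers}

In this section, torsors are \'etale $\F_p$-torsors and analytic spaces are Berkovich spaces over $\mathbf C_p$.

\subsection{Canonical subgroups}

Let $H$ be a subgroup of order $p$ in an elliptic curve $\mathcal E$ with good reduction. Its degree $\deg H\in[0,1]$ is the valuation of the annihilator of $\omega_H$. We have $\deg H+\deg(\mathcal E[p]/H)=1$. By the Lubin--Katz theory of the canonical subgroup (\cite[\S3.10]{Katz}, \cite[\S3]{Buzzard}), the degrees of the $p+1$ subgroups are
\[
1-pd,\ d,\ \dots,\ d\qquad\text{for some }0\le d\le 1/(p+1).
\]
The function $h:=1-\deg H$ extends continuously to the curve of level $\Gamma_1(N)\cap\Gamma_0(p)$. It is $0$ on the ordinary locus containing $\infty$, it is $1$ on the other ordinary locus, and it is the valuation of a coordinate on each supersingular annulus. In particular, the sets $\{h\le c\}$ are connected.

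Put $h_n:=h\circ\sigma^{n-1}$, a function on $X_{r,t}$ for $t\ge n$. Let $\overline Z_n$ be the union of the components of the special fiber of depth at least $n$; see (A3). It is connected, and its tube is $\{h_n<1\}$. On $X_r$, the tube of the non-supersingular part of $I_r^\infty$ is $\{h_r=0\}$.

\begin{lemma}\label{canonical}
Put $c_i:=1-1/(2p^i)$ for $i\ge0$.
\begin{enumerate}
\item If $h_{n+1}\le1/2$, then $h_n=h_{n+1}/p$.
\item The map $\sigma:Y_r\to X_r$ restricts to an isomorphism $\{h_1>c_i\}\simeq\{h_1>c_{i+1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a non-cuspidal point of $X_r$ with underlying pair $(\mathcal E,H')$. Its fiber under $\sigma$ is the set of subgroups $H\ne H'$ of order $p$, and the point $H$ has underlying pair $(\mathcal E/H,\mathcal E[p]/H)$. At this point $h_1=\deg H$ and $h_2=1-\deg H'$.

If $h_2\le1/2$, then $\deg H'=1-pd$ and $\deg H=d$. This gives (1) for $n=1$, and hence for all $n$. Similarly, the fiber contains a point with $\deg H>c_i$ if and only if $\deg H'<(1-c_i)/p$, and it then contains exactly one. Since $\sigma$ is Galois of degree $p$ by (A4), this gives (2).
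\end{proof}

\subsection{Covers that split along the Igusa tower}

Put
\[
\sH:=\varinjlim_rH^1(X_{r,\Qpbar},\F_p),\qquad
\sH^{\nr}:=\varinjlim_rH^1(\Xb_r,\F_p).
\]
By proper base change and normality, $\sH^{\nr}$ is the subgroup of $\sH$ of classes that extend to the model at some level. Translations act on both groups.

Since $\overline Z_n$ is connected, the group
\[
\sL_n:=\varinjlim_rH^1_c(\Xb_r\smallsetminus\overline Z_n,\F_p)
\]
injects into $\sH^{\nr}$. By (A3) it is a direct sum of subgroups $\sL(\xi)$ indexed by the components $\xi\in p^{1-n}\Z/\Z$, and $\tau_u^*\sL(\xi)=\sL(\xi-u)$. Thus
\[
\sL:=\bigcup_n\sL_n=\bigoplus_{\xi\in\Q_p/\Z_p}\sL(\xi)
\]
has no nonzero element fixed by all translations.

\begin{proposition}\label{split}
If a torsor on $X_r$ is trivial over $\{h_r=0\}$, then its class in $\sH$ lies in $\sL$.
\end{proposition}

\begin{proof}
For a nonempty affinoid domain $Z$ in one of our curves $X$, let $P(X,Z)$ be the finite group of isomorphism classes of pairs consisting of a torsor on $X$ and a section over $Z$. Such a section extends to a neighborhood of $Z$, and $P(X,Z)=H^1_c(X\smallsetminus Z,\F_p)$ depends only on the complement of $Z$ \cite[\S5.2]{Berkovich}. Put $Z_n:=\{h_n\le1/2\}$ and
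\[
P_n:=\varinjlim_rP(X_r,Z_n)=\varinjlim_rP(Y_r,Z_n).
\]
A section over $\overline Z_n$ lifts to the tube. This gives an injection $\sL_n\to P_n$ compatible with the maps to $\sH$.

By compactness, the given torsor is trivial over $\{h_r\le\epsilon\}$ for some $\epsilon>0$. By Lemma \ref{canonical}(1), it is trivial over $Z_n\subset X_n$ for large $n$. It therefore suffices to prove that $P_n=\sL_n$, which we do by induction on $n$.

\smallskip
\emph{Continuation of sections when $n=1$.}
Put $Q_i(X):=P(X,\{h_1\le c_i\})$. Each connected component of $\{h_1\le c_i\}$ is finite and flat over the connected set $\{h\le c_i\}$, so it meets $Z_1$. Hence restriction of sections gives inclusions $Q_0(X)\supset Q_1(X)\supset\cdots$. Lemma \ref{canonical}(2) provides maps
\[
\upsilon:Q_i(X_r)\xrightarrow{\ \rho^*\ }Q_i(Y_r)\simeq Q_{i+1}(X_r)
\]
compatible with change of $i$ and $r$. The first arrow becomes bijective in the limit over $r$, so $\upsilon$ induces an injective endomorphism of $P_1$.

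The image of $Q_0(X_r)$ in $P_1$ is finite and stable under $\upsilon$, so $\upsilon$ is bijective on it. It therefore equals the image of $Q_i(X_r)$ for every $i$. The finite groups $Q_i(X_r)$ stabilize as $i$ grows. Thus every element of $P_1$ is represented by a torsor $T$ on some $X_r$ whose section extends to $\{h_1<1\}$, the whole tube of $\overline Z_1$.

\smallskip
\emph{Extension to the model when $n=1$.}
Let $\mathcal T$ be the normalization of $\X_r$ in $T$, formed over a finite extension of $R_r$ large enough that its special fiber is geometrically reduced. The preimage in $T$ of the tube of a closed point $x\in\overline Z_1$ is disconnected. By (A6), $x$ has more than one preimage in $\overline{\mathcal T}$, so $\F_p$ acts freely on its fiber. Hence $\mathcal T$ is \'etale over a neighborhood of $\overline Z_1$.

This neighborhood contains the supersingular points, and so contains the generic point of the remaining component $I_r^0$. By Zariski--Nagata purity on the smooth locus, $\mathcal T$ is \'etale everywhere. By (A6) again, $\mathcal T$ is trivial over $\overline Z_1$, and the given section is the lift of a section over $\overline Z_1$. Thus $P_1=\sL_1$.

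\smallskip
\emph{The inductive step.}
Let $n\ge2$ and $r\ge2n$. The group $G$ generated by $\tau_{1/p}$ acts on $Y_r$ with quotient $\sigma:Y_r\to X_r$, and $Z_n=\sigma^{-1}(Z_{n-1})$. By (A3), $G$ permutes freely the components of depth less than $n$. Therefore $\sL_n$ is an induced $G$-module. Moreover the fixed points of $G$ on $Y_r$, which are cusps, all lie in $Z_n$.

A pair has no nontrivial automorphisms, so a $G$-invariant element of $P(Y_r,Z_n)$ carries an action of $G$ preserving its section. This action is trivial on the fibers over the fixed points, so the pair descends along $\sigma$. Hence
\[
P_n^G=\sigma^*P_{n-1}=\sigma^*\sL_{n-1}\subset\sL_n .
\]
Since $H^1(G,\sL_n)=0$, we get $(P_n/\sL_n)^G=0$. A nonzero representation of a $p$-group over $\F_p$ has nonzero invariants, so $P_n=\sL_n$.
\end{proof}

\subsection{Covers that are unramified along the Igusa tower}

\begin{proof}[Proof of Theorem \ref{D}]
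Let $y$ be the class of the torsor. Let $\mathcal U_r\subset\X_r$ be the smooth open subscheme obtained by removing all components of the special fiber other than $I_r^\infty$. By purity, $y$ extends to $\mathcal U_r$ over a finite extension of $R_r$. It therefore has a reduction $\bar y\in H^1(\overline{\mathcal U}_r,\F_p)$. By Hensel's lemma and Proposition \ref{split}, two such classes with the same reduction differ by an element of $\sL$.

\smallskip
\emph{Descent to a cyclotomic field.}
Let $g\in\Gal(\Qpbar/K^{\nr})$, where $\nr$ denotes the maximal unramified extension. Then $gy$ and $y$ have the same reduction. So do $\tau_u^*y$ and $\rho^*y$, because $\tau_u=\rho$ on $I_s^\infty$ by (A4). Hence $(g-1)y$ and $(\tau_u^*-1)y$ lie in $\sL$. Now $g$ commutes with $\tau_u^*$ and acts trivially on $\sH^{\nr}$, so
\[
(\tau_u^*-1)(g-1)y=(g-1)(\tau_u^*-1)y=0\qquad\text{for all }u.
\]
Since $\sL$ has no translation invariants, $gy=y$ in $\sH$.

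The stabilizer of $y$ is open. After increasing $r$, we may therefore assume that $y\in H^1(X_{r,\Qpbar},\F_p)$ is fixed by $\Gal(\Qpbar/F)$, where $F:=K_r^{\nr}$. Since $\infty$ is a rational point, there is a unique class $T\in H^1(X_{r,F},\F_p)$ that induces $y$ and is split at $\infty$.

We claim that $T$ is unramified along $I_r^\infty$ already over $F$. The inertia group of $F(X_r)$ along $I_r^\infty$ maps onto $\Gal(\Qpbar/F)$, because the special fiber is reduced. By hypothesis, $T$ vanishes on the kernel of this map. So $T-\chi$ is unramified along $I_r^\infty$ for some $\chi\in H^1(F,\F_p)$. By purity, $T-\chi$ extends to $\mathcal U_r\otimes\OO_F$. Restriction to the section $\infty$ gives $\chi=0$, proving the claim.

\smallskip
\emph{The other components.}
Take $u=p^{-r}$. For large $s$, the geometric class of $\tau_u^*T-\rho^*T$ comes from $H^1(\Xb_s,\F_p)=H^1(\X_s\otimes R_s^{\nr},\F_p)$. A torsor split at $\infty$ is determined by its geometric class. Hence $\tau_u^*T-\rho^*T$ extends to $\X_s\otimes R_s^{\nr}$.

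For every $\xi\in\Q$, one of $\xi$ and $\xi+u$ has denominator divisible by $p^r$. By (A3), every component of $\Xb_s$ is therefore mapped onto $I_r^\infty$ by $\rho$ or by $\tau_u$. In either case $\rho^*T$ is unramified along that component. The scheme $\X_s\otimes R_s^{\nr}$ is regular, so $\rho^*T$ extends to it by purity.
\end{proof}

\section{Coherent cohomology at infinite level}\label{sec:coh}

\subsection{Structure of $W$}

Let $S_r$ be the module of cusp forms of weight two on $\Gamma_1(Np^r)$ with $q$-expansion in $\Z_p[\![q]\!]$. It is stable under the Hecke and diamond operators \cite[\S12]{DI}. Put $S:=\bigcup_rS_r$.

\begin{proposition}\label{Wfree}
We have $W=S\otimes_{\Z_p}R$. In particular, $W\cap KW_r=S_r\otimes R$ is finitely generated.
\end{proposition}

\begin{proof}
A differential on $X_s$ lies in $W_s$ if and only if it is integral at the generic point of each component of $\Xb_s$. By (A2), this can be tested on the expansion at any one cusp of that component. Hence $W\subset S\otimes R$.

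Conversely, let $f\in S_r$ and $s\ge r$. The pullback of $f\,dq/q$ is integral along the components of $\Xb_s$ of depth at least $r$, since these lie over $I_r^\infty$. A cusp of smaller depth has width $w$ divisible by $p^{s-r}$, and $dq/q=w\,dq^{1/w}/q^{1/w}$. The expansions of $f$ at the finitely many cusps of $X_r$ have bounded denominators. So $f\in W_s$ for large $s$.
\end{proof}

\subsection{The Hodge--Tate map}

Choose an algebraically closed, spherically complete extension $C$ of $\mathbf C_p$ with value group $\mathbf R$ and residue field $k$ \cite{Poonen}. Let $\oo$ be its valuation ring. We write $\m$ for the maximal ideal of $\oo$ or of $R$, according to context. ``Almost zero'' means killed by $\m$. Put
\[
\bE_r:=H^1(\X_r,\OO)\otimes\oo,\qquad \bT_r:=H^1(X_{r,C},\Z_p)\otimes\oo ,
\]
and let $\bE$ and $\bT$ be the direct limits. Define $\wt\bE_r$, $\wt\bE$ and $\wt\bT$ in the same way from the curves $\wt\X_r$.

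For a smooth proper curve $X$ over $C$, Scholze's comparison theorem \cite[Theorem 5.1]{S2} and d\'evissage show that
\[
H^1(X,\Z/p^n)\otimes\oo\to H^1(X_{\text{\'et}},\OO^+/p^n)
\]
has almost zero kernel and cokernel. When $X=X_{r,C}$, the module $\bE_r$ maps naturally to the target. Since $\Hom_\oo(\m,\bT_r)=\bT_r$, passage to the limit over $n$ gives a map
\[
\alpha:\bE_r\to\bT_r
\]
such that $x$ and $\alpha(x)$ have the same image in $H^1(X_{\text{\'et}},\OO^+/p^n)$, up to an almost zero element. It commutes with pullback and is defined in the same way for $\wt\X_r$. After inverting $p$, it is the first map of the Hodge--Tate exact sequence \cite[\S3]{S3}, so it is injective.

\begin{lemma}\label{HT}
\begin{enumerate}
\item We have $\bT\cap\bT_r[1/p]=\bT_r$.
\item Every class in $H^1(\Xb_r,\F_p)$ lies in the image of $\alpha(\bE_r)$ in $\bT_r/\m\bT_r$.
\item If $x\in\wt\bE[1/p]$ and $\alpha(x)\in\m\wt\bT$, then $x\in\wt\bE$.
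\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $\Gamma_1(Np^r)$ in $\SL_2(\Z/p^s)$ is generated by the parabolic elements $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\Np^r&1\end{smallmatrix}\right)$. Indeed, in the Iwahori decomposition, the product $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ has diagonal part with entries $(1+c)^{\pm1}$. Hence $H^1(X_{r,C},\F_p)\to H^1(X_{s,C},\F_p)$ is injective, and $\bT_r$ is a direct summand of $\bT_s$.

(2) By Artin--Schreier theory $H^2(\Xb_r,\F_p)=0$, so the class lifts to $y\in H^1(\Xb_r,\Z_p)$. The maps $\Z/p^n\to\OO/p^n$ on the \'etale site of $\X_r\otimes\oo/p^n$ send $y$ to an element $x\in\varprojlim_n\bE_r/p^n=\bE_r$. By construction $\alpha(x)=y$.

(3) The $p$-adic completion of the tower of Katz--Mazur models of $X(Np^r)$ is a perfectoid formal scheme (\cite[Theorem 0.1]{RC}; away from the cusps, see \cite{Lurie}). Consider the preimage in this tower of an affine open subset of the $j$-line. By \cite[Proposition 7.13 and Corollary 7.18]{S1}, the limit of the \'etale cohomology of $\OO^+/p^n$ on its generic fiber is almost zero in positive degrees. In degree zero it is almost the coordinate ring modulo $p^n$.

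Apply this to a cover by two affines, and take invariants under the group $\Gamma_1(N)/\Gamma(N)$, whose order $N$ is prime to $p$. We find that $\alpha:\wt\bE/p^n\to\wt\bT/p^n$ is an almost isomorphism.

Now write $x=cx'$ with $c\in\m$ and $\alpha(x')\in\wt\bT$, and choose $n$ with $p^nx'\in\wt\bE$. Then $p^nx'$ is almost zero in $\wt\bE/p^n$. So $cp^nx'\in p^n\wt\bE$, that is, $x\in\wt\bE$.
\end{proof}

\begin{lemma}\label{unramified}
Let $x\in\bE_r[1/p]$ satisfy $\m x\subset\bE$. Then $\alpha(x)\in\bT_r$. Its reduction $\bar x\in H^1(X_{r,C},\F_p)\otimes k$ is a $k$-linear combination of classes unramified along $I_r^\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{HT}(1) gives $\m\alpha(x)\subset\bT_r$, so $\alpha(x)\in\bT_r$.

Let $\cK$ be the fraction field of the strict henselization of $\X_r\otimes\oo$ at the generic point of $I_r^\infty$. Let $\mathcal I$ be its absolute Galois group, and denote valuation rings by a superscript $\circ$. The tower is generically \'etale along the components $I_s^\infty$, so $\cK$ contains the function fields of all the $X_s$. We obtain compatible restriction maps
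\[
H^1((X_{s,C})_{\text{\'et}},\OO^+/p)\to H^1(\mathcal I,\overline\cK^\circ/p).
\]
They kill the image of $\bE_s$, whose elements are Zariski locally trivial on the model.

Put $V:=H^1(X_{r,C},\F_p)=H^1(X_{r,\Qpbar},\F_p)$. Let $M\subset V\otimes\oo/p$ be the submodule of elements with almost zero image in $H^1(\mathcal I,\overline\cK^\circ/p)$. By the above, $M$ contains $\alpha(x)\bmod p$. It is stable under the map $\varphi$ induced by the $p$-th power on $\oo/p$.

Embed $k$ in $\oo/p$. For large $n$ we have $\varphi^n(\alpha(x))=\varphi^n(\bar x)$. The $k$-subspace $M\cap(V\otimes k)$ is stable under $\varphi$, so it equals $(M\cap V)\otimes k$. Hence $\bar x\in(M\cap V)\otimes k$. It remains to show that each $y\in M\cap V$ is unramified along $I_r^\infty$.

Suppose that $y$ is ramified. The valued field $\Qpbar(X_r)$ has divisible value group, and by the stability theorem \cite{Kuhlmann} its finite extensions have no defect. So the extension defined by $y$ has an inseparable residue extension of degree $p$. Choose an integral element $t$ whose residue generates it. This residue still has degree $p$ over the residue field of $\cK$, which is the separable closure of $k(I_r^\infty)$. Therefore the extension $\mathcal L/\cK$ defined by $y$ has $\mathcal L^\circ=\cK^\circ[t]$. In particular, there is $\theta<1$ such that
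\begin{equation}\label{theta}
|gb-b|\le\theta\qquad(g\in\mathcal I,\ b\in\mathcal L^\circ).
\end{equation}

Choose $c\in\m$ with $|c|^{p^2}>\max(\theta,|p|)$. Since $y\in M$, there is $b_0\in\overline\cK^\circ$ with $gb_0-b_0\equiv c\,y(g)\pmod p$ for all $g\in\mathcal I$. Put $b_1:=b_0^{p^2}$. Then $gb_1-b_1\equiv c^{p^2}y(g)\pmod p$ for all $g$, and $gb_1\equiv b_1\pmod{p^3}$ whenever $g$ fixes $\mathcal L$.

By Ax's theorem \cite{Ax}, there is $b\in\mathcal L$ such that $b-b_1$ has valuation at least $3-p/(p-1)^2\ge1$. Thus $b\in\mathcal L^\circ$, and $|gb-b|=|c|^{p^2}$ when $y(g)\ne0$. This contradicts \eqref{theta}.
\end{proof}

\subsection{Structure of $E$}

\begin{lemma}\label{descent}
If $x\in\bE[1/p]$ satisfies $\m x\subset\bE$ and its pullback lies in $\wt\bE$, then $x\in\bE$.
\end{lemma}

\begin{proof}
The map $\pi:\wt\X_t\to\X_t$ is a finite surjection of regular surfaces, hence flat. So $\mathscr G_t:=\pi_*\OO/\OO$ is locally free. On both curves, the global sections of $\OO\otimes C/\oo$ are the constants. We therefore have exact sequences
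\[
0\to H^0(\X_t,\mathscr G_t\otimes C/\oo)\to\bE_t[1/p]/\bE_t\to\wt\bE_t[1/p]/\wt\bE_t .
\]
Choose $s$ with $x\in\bE_s[1/p]\cap\wt\bE_s$. For $t\ge s$, the class of $x$ is a section $\lambda_t$ of $\mathscr G_t\otimes C/\oo$, pulled back from $\lambda_s$. By hypothesis, each $c\in\m$ kills $\lambda_t$ for large $t$.

We show that $\lambda_{2s}=0$. The special fiber is reduced and each component contains a cusp. By the usual d\'evissage in the $q$-expansion principle, it suffices to show that $\lambda_{2s}$ vanishes in the completion along every cusp.

Let $\gamma\in\SL_2(\Z)$, and let $w_t(\gamma)$ be the width of $\gamma\infty$ on $X_t$. Near this cusp, represent $\lambda_s$ by a section $f$ of $\pi_*\OO\otimes C/\oo$. The cusps of $\wt X_t$ above $\gamma\infty$ are the $\gamma\infty+j$ for $j\in\Z$. By (A2), $\lambda_t$ vanishes at $\gamma\infty$ if and only if
\begin{itemize}
\item[(i)] the $q$-expansions of the $f(\gamma z+j)$, $j\in\Z$, are all equal, and
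\item[(ii)] they involve only integral powers of $q^{1/w_t(\gamma)}$.
\end{itemize}
These expansions have coefficients in $C/\oo$, which has no nonzero element killed by $\m$. Condition (i) does not involve $t$. It holds for $cf$ for all $c\in\m$, so it holds for $f$.

It remains to check (ii) for $t=2s$. If $\gamma\infty$ has depth less than $s$, then $w_{2s}(\gamma)=p^sw_s(\gamma)$. This is a multiple of the width on $\wt X_s$, so (ii) is automatic.

Otherwise $\gamma\infty$ lies on $I_s^\infty$. For each $t$, the map $I_t^\infty\to I_s^\infty$ is surjective and \'etale at the cusps. So there is $\gamma'\in\Gamma_1(Np^s)\gamma$ with $w_t(\gamma')=w_s(\gamma)$. Replacing $\gamma$ by $\gamma'$ only permutes the expansions in (i). Hence for all $c\in\m$, the expansions of $cf$ involve only powers of $q^{1/w_s(\gamma)}$. The same then holds for $f$, which gives (ii).
\end{proof}

\begin{proposition}\label{Efree}
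For each $r$, the $R$-module $E\cap KE_r$ is finitely generated.
\end{proposition}

\begin{proof}
We first show that if $x\in\bE[1/p]$ and $\m x\subset\bE$, then $x\in\bE$. By Lemma \ref{unramified} and Theorem \ref{D}, the reduction of $\alpha(x)$ lies in $H^1(\Xb_s,\F_p)\otimes k$ for large $s$. By Lemma \ref{HT}(2), we may subtract from $x$ an element of $\bE_s$ so as to have $\alpha(x)\in\m\bT_s$. Then $x\in\wt\bE$ by Lemma \ref{HT}(3), and $x\in\bE$ by Lemma \ref{descent}.

Now put $L:=\bE\cap\bE_r[1/p]$. It is bounded, because $\alpha$ is injective and maps $L$ into $\bT_r$. By the first paragraph, $L$ is the closed unit ball of a norm on $\bE_r[1/p]$. A finite-dimensional normed space over a spherically complete field has an orthogonal basis \cite[\S2.4.4]{BGR}. Since the value group of $C$ is $\mathbf R$, we can take this basis orthonormal. Thus $L$ is finitely generated.

Consequently the increasing chain of modules $(E_s\cap KE_r)\otimes_R\oo$, whose union is $L$, stabilizes. By faithful flatness, so does the chain $E_s\cap KE_r$.
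\end{proof}

\subsection{Cohomology of the diamond operators}\label{sec:diamond}

We return to coefficients in $R$. Cover the $j$-line over $\Z_p$ by $U_1:=\mathbf A^1$ and the complement $U_2$ of the zero locus of a monic lift of the supersingular polynomial. Then $U_{12}:=U_1\cap U_2$ contains no supersingular point of the special fiber.

For $\star\in\{1,2,12\}$, let $A_\star$ and $\Omega_\star$ be the direct limits of the sections of $\OO$ and $\omega$ over the preimage of $U_\star$ in $\X_t\otimes R$. Group cohomology is that of discrete modules. Recall that $H^i(\Delta_r,M)=0$ for $r\ge\nu$ and $i\ge3$, and also for $i=2$ when $M$ is torsion.

\begin{lemma}\label{trace}
Let $r\ge\nu$, and let $M$ be $A_\star$ or $\Omega_\star$. Then $M^{\Delta_r}$ is the corresponding direct limit for the tower $\{\X_{r,t}\}_t$. For $i>0$, the group $H^i(\Delta_r,M)$ is killed by $\m$, and it vanishes if $\star=12$.
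\end{lemma}

\begin{proof}
Fix $s\ge r$, put $G:=\Delta_r/\Delta_s$, and let $t\ge2s$. Consider a non-supersingular point of $\Xb_{s,t}$ of depth $a$. If $a\ge s$, then $\rho$ sends it to $I_s^\infty$. If $a\le s$, then $\sigma^{t-s}$ sends it to $I_s^0$. Both maps are equivariant, so its stabilizer in $G$ is trivial by (A3). The action on the generic fiber is also free, since there are no elliptic points and the cusps have non-supersingular reduction.

Thus $\X_{s,t}\to\X_{r,t}$ is an \'etale $G$-cover away from the finitely many supersingular points. Both $\OO$ and $\omega$ are determined by their restrictions to the complement of these points. The curves $\X_{s,t}$ with $t\ge2s$ are cofinal in the tower, so the assertion on invariants follows.

Let $\mathscr J_t$ be the ideal sheaf on $\X_{r,t}$ consisting of traces of functions on $\X_{s,t}$. It is the unit ideal away from the supersingular points. Let $\mathfrak s$ be the ideal of the supersingular points on the smooth model of $X_1(N)$ over $\Z_p$. Choose $m$ with $(\rho^*\mathfrak s)^m\subset\mathscr J_{2s}$.

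Let $c\ge1$ and $t=2s+2c$. Pulling back along the two equivariant maps $\rho,\sigma^{2c}:\X_{s,t}\to\X_{s,2s}$ gives
\[
\mathscr J_t\supset(\rho^*\mathfrak s)^m+((\sigma^{2c})^*\mathfrak s)^m\supset\mathfrak n^{2m},
\qquad \mathfrak n:=\rho^*\mathfrak s+(\sigma^{2c})^*\mathfrak s .
\]
By (A5), at each supersingular point there is $g\in\mathfrak n$ such that $g^{p^{c-1}(p-1)}$ divides $p$. Since $\X_{r,t}$ is normal, $g$ divides $\varpi_c:=\zeta_{p^c}-1$. Hence $\varpi_c^{2m}\in\mathscr J_t$.

Letting $c$ grow, we see that the image of $\Tr:A_\star^{\Delta_s}\to A_\star^{\Delta_r}$ contains $\m$. It contains $1$ if $\star=12$. For $b\in A_\star^{\Delta_s}$, multiplication by $\Tr(b)$ on $M^{\Delta_s}$ is the sum of the $G$-conjugates of multiplication by $b$. It therefore kills $H^i(G,M^{\Delta_s})$ for $i>0$. Now pass to the limit over $s$.
\end{proof}

Let $W_{r,\infty},D_{r,\infty},E_{r,\infty}$ be the analogues of the terms of \eqref{direct} for the tower $\{\X_{r,t}\}_t$.

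\begin{proposition}\label{acyclic}
Let $r\ge\nu$.
\begin{enumerate}
\item For $M=W,D,E$ and $i>0$, we have $H^i(\Delta_r,M)=0$.
\item We have $W^{\Delta_r}=W_{r,\infty}$. The module $D^{\Delta_r}/D_{r,\infty}\simeq E^{\Delta_r}/E_{r,\infty}$ surjects onto $K/R$, with kernel killed by $\m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $H^i(M)$ for $H^i(\Delta_r,M)$, and put $\bar A:=(A_1\oplus A_2)/R$. The \v Cech complex gives an exact sequence $0\to\bar A\to A_{12}\to E\to0$. The group $H^2(A_\star)$ is $p$-divisible, since $H^2(A_\star/p)=0$. It is also killed by $\m$, so it vanishes. Hence $H^2(\bar A)=0$, and $H^i(E)=H^{i+1}(\bar A)=0$ for $i>0$.

Since $H^1(R)=0$, the invariants of $A_1\oplus A_2$ surject onto those of $\bar A$. By Lemma \ref{trace}, it follows that $E^{\Delta_r}/E_{r,\infty}=H^1(\bar A)$. The description of this module in (2) comes from the exact sequence
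\[
0\to H^1(A_1\oplus A_2)\to H^1(\bar A)\to H^2(R)\to0,
\qquad H^2(R)=\Hom_{\mathrm{cont}}(\Delta_r,K/R)\simeq K/R .
\]

For $W$ we use the \v Cech sequence
\[
0\to W\to\Omega_1\oplus\Omega_2\to\Omega_{12}\to K\to0 .
\]
The last term is $K$ because pullback acts on the rank one modules $H^1(\X_t,\omega)$ by the degree. By Lemma \ref{trace}, the invariants form the corresponding sequence for the tower $\{\X_{r,t}\}_t$, which is exact. Therefore $W^{\Delta_r}=W_{r,\infty}$.

Let $\bar\Omega$ be the kernel of $\Omega_{12}\to K$. Exactness on invariants shows that $H^1(W)$ injects into $H^1(\Omega_1\oplus\Omega_2)$, and that $H^1(\bar\Omega)$ injects into $H^1(\Omega_{12})=0$. So $H^2(W)$ injects into $H^2(\Omega_1\oplus\Omega_2)$. Thus $H^i(W)$ is killed by $\m$ for $i>0$.

On the other hand, $H^i(W)=H^i(S)\otimes_{\Z_p}R$ by Proposition \ref{Wfree}. If $H^i(S)$ were nonzero, this would contain a copy of $R/p$, which is not killed by $\m$. So $H^i(W)=0$. The assertions on $D$ now follow from \eqref{direct}.
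\end{proof}

\section{$\Lambda$-adic de Rham cohomology}\label{sec:main}

\subsection{The formalism of towers}

The following two lemmas take the place of the arguments with Nakayama's lemma in \cite[\S3.1]{C1}, which require finite rank.

\begin{lemma}\label{ML}
Let $M=\bigcup_rM_r$ be an increasing union of finite free $R$-modules. The following are equivalent:
\begin{enumerate}
\item $M$ is free;
\item each $M\cap KM_r$ is finitely generated;
\item the system $\{M_r^\vee\}$ satisfies the Mittag-Leffler condition.
\end{enumerate}
In this case every saturated submodule of $M$ is free, and those of finite rank are direct summands.
\end{lemma}

\begin{proof}
Finitely generated torsion-free modules over a valuation ring are free. So a saturated submodule of a finite free module is a direct summand. Under (2), $M$ is the union of a chain of finite free modules, each a summand of the next, which gives (1).

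Under (1), a saturated submodule of finite rank lies in a finite free summand of $M$, so it is itself a finite free summand. This gives (2). It also gives (2), and hence (1), for any saturated submodule of $M$.

Finally, the image of $M_s^\vee\to M_r^\vee$ is the lattice dual to $M_s\cap KM_r$. So (2) and (3) are equivalent.
\end{proof}

Let $\cC$ be the module of locally constant functions $\Delta_\nu\to R$. With the topology of pointwise convergence, $\cC^\vee=\Lambda_R$.

\begin{lemma}\label{cofree}
Let $M$ be a free $R$-module of at most countable rank with a discrete linear action of $\Delta_\nu$. Suppose that $H^i(\Delta_r,M)=0$ for all $i>0$ and $r\ge\nu$. Then $M$ is a direct sum of copies of $\cC$. Consequently $M^\vee$ is a product of copies of $\Lambda_R$, and $(M^\vee)_{\Delta_r}=(M^{\Delta_r})^\vee$.
\end{lemma}

\begin{proof}
By Hochschild--Serre, $H^i(\Delta_r/\Delta_s,M^{\Delta_s})=0$ for $s\ge r$ and $i>0$. These groups are cyclic, so in particular the norms $M^{\Delta_s}\to M^{\Delta_r}$ are surjective.

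We first show that $P:=M^{\Delta_r}$ is free over $R[G]$, where $G:=\Delta_\nu/\Delta_r$. Let $\gamma$ generate $G$. The submodule $(\gamma-1)P$ is the kernel of the norm, so it is saturated, and hence free over $R$. There is therefore an $R$-linear retraction $\lambda:P\to P^G$.

Consider the map $P\to\mathrm{Maps}(G,P^G)$ sending $x$ to $g\mapsto\lambda(gx)$. Modulo $p$ it is bijective on invariants. Since $H^1(G,P/p)=0$, neither its kernel nor its cokernel modulo $p$ has nonzero invariants. So both vanish, and $P/p$ is an induced module.

As $P$ is $R$-free, we can thus write $\mathrm{id}_P=\sum_gg\phi g^{-1}+p\psi$, with $\phi\in\End_R(P)$ and $\psi$ equivariant. The elements $\sum_gg\phi g^{-1}$ form a two-sided ideal of $\End_{R[G]}(P)$ containing $|G|$. Raising the equation to a high power shows that this ideal contains $\mathrm{id}_P$. By Higman's criterion $P$ is projective over $R[G]$. This ring is local, so $P$ is free by Kaplansky's theorem.

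Now let $x\in M$, say $x\in P$. Choose members $e_1,\dots,e_n$ of an $R[G]$-basis of $P$ whose span contains $x$. Extend each $e_i$ to a norm-compatible sequence in the modules $M^{\Delta_s}$. These sequences define an equivariant map $\iota:\cC^n\to M$ whose image contains $x$.

The map $\iota$ sends the constants $R^n$ isomorphically onto the span of the norms of the $e_i$. This span is saturated, so by Lemma \ref{ML} there is a retraction $M\to R^n$. As above, the retraction induces an equivariant map $\Phi:M\to\cC^n$, and $\Phi\iota$ is the identity on constants. On $\Delta_s$-invariants, $\Phi\iota$ is a matrix over the local ring $R[\Delta_\nu/\Delta_s]$ whose augmentation is the identity. So $\Phi\iota$ is invertible.

Thus $x$ lies in a direct summand isomorphic to $\cC^n$. The complement again satisfies the hypotheses of the lemma. Applying this successively to the projections of a countable set of generators of $M$ gives the decomposition. The last assertion follows by dualizing.
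\end{proof}

\subsection{Families of de Rham cohomology}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{Wfree} and \ref{Efree} and Lemma \ref{ML}, the modules $W$ and $E$ are free over $R$. Hence \eqref{direct} splits over $R$, and $D$ is free. By \eqref{dual} and Lemma \ref{ML}, we obtain exactness and the Mittag-Leffler condition.

Proposition \ref{acyclic}(1) and Lemma \ref{cofree} show that each term is a countable product of copies of $\Lambda_R$. The number of factors is the rank of the $\Delta_\nu$-invariants of $E$, $D$ or $W$. This is infinite, because the genus of $X_{\nu,t}$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $\bH=M^\vee$ as in \eqref{dual}. By Lemma \ref{cofree} and (A1), the map $\bH_{\Delta_r}\to\bH_{r,\infty}$ is dual to the inclusion $M_{r,\infty}\subset M^{\Delta_r}$. The quotient $T$ of this inclusion is torsion, and $M^{\Delta_r}$ is free. So the dual map is injective, with cokernel
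\[
\Ext^1_R(T,R)=\Hom_R(T,K/R).
\]
If $M=W$, then $T=0$. In the other two cases we use Proposition \ref{acyclic}(2). Since $K/R$ has no nonzero element killed by $\m$, the cokernel is $\Hom_R(K/R,K/R)=\widehat R$.
\end{proof}

\subsection{Relation to the Hecke algebra and to the ordinary part}

\begin{proof}[Proof of Theorem \ref{C}]
The pairing $(T^*,f)\mapsto a_1(Tf)$ identifies $\HH_r^*$ with the $\Z_p$-dual of $S_r$ \cite[\S12.4]{DI}. By Proposition \ref{Wfree},
\[
H^1(\OO)=W^\vee=\varprojlim_r\,(S_r\otimes R)^\vee=\HH_R^*\cdot a_1
\]
is free on the functional $a_1$. By Theorem \ref{A}, $a_1$ lifts to $H^1_{\dR}$, and any lift defines an $\HH_R^*$-linear splitting.
\end{proof}

\begin{corollary}[Cais \cite{C1}, for $p>2$ and $N>3$]\label{ordinary}
The image of \eqref{limit} under $e^*$ is a short exact sequence of finite free $\Lambda_R$-modules. For $r\ge\nu$, its tensor product with $R[\Delta_\nu/\Delta_r]$ is the image under $e^*$ of \eqref{finite} tensored with $R$.
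\end{corollary}

\begin{proof}
Let $e$ be the idempotent attached to $U_p$, which is adjoint to $e^*$. Let $M$ be $W$, $D$ or $E$. By Lemma \ref{cofree}, applied to $eM$, it suffices to show that $eM^{\Delta_r}=eM_r$.

On $X_{r,t}$ with $t>r$, the operator $U_p=\rho^*\sigma_*$ factors through $X_{r,t-1}$. So $eM_{r,\infty}=eM_r$. Thus $eM^{\Delta_r}$ is saturated of finite rank, hence finitely generated, and $T:=eM^{\Delta_r}/eM_r$ is a finite sum of modules $R/cR$.

Since $T$ is a direct summand of $M^{\Delta_r}/M_{r,\infty}$, Proposition \ref{acyclic}(2) shows that $T/pT$ is killed by $\m$. As $\m$ is not principal, $T=0$.
\end{proof}

\subsection{Small tame level}\label{sec:small}

It remains to treat $N=1,2,3$ with $Np>4$. Take $N'=4,4,9$ respectively; it is prime to $p$. Each curve $X_{r,t}$ of tame level $N'$ covers the one of tame level $N$ with degree $12$, $4$ or $9$ respectively. This degree is prime to $p$ and independent of $r$ and $t$.

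The trace divided by the degree is therefore a retraction on sections of $\OO$ and $\omega$. It commutes with the differential, with $\rho^*$ and with the diamond operators. In particular, the models of tame level $N$ have reduced special fibers. The modules $W,D,E,A_\star,\Omega_\star$ are equivariant direct summands of their counterparts of level $N'$, compatibly with the towers $\{\X_{r,t}\}_t$.

Propositions \ref{Wfree} and \ref{Efree} and Lemma \ref{trace} pass to these summands. Proposition \ref{acyclic}, Theorems \ref{A}--\ref{C} and Corollary \ref{ordinary} follow from them as before.

\section*{Appendix. Integral models of modular curves}

\subsection*{(A1) Dualizing sheaves and cohomology}
Let $\X$ be a normal, proper, flat curve over some $R_t$, with geometrically reduced and connected fibers. It is smooth outside finitely many closed points, and $\omega$ is the direct image of $\Omega^1$ from the smooth locus. The sequence \eqref{finite} for $\X$ is a self-dual exact sequence of finite free modules. It is functorial for pullback along finite maps, and by adjunction for trace.

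For local complete intersections this is \cite[Appendix A]{C1}. In general $\X$ is Cohen--Macaulay and cohomologically flat. So $H^0(\X,\omega)$ and $H^1(\X,\OO)$ are dual free modules, and $H^1(\X,\omega)$ is free of rank one. The Hodge spectral sequence then degenerates because it does so generically. The cup product is integral and perfect on graded pieces, hence perfect. Pullback of sections of $\omega$ is defined outside finitely many closed points, and so everywhere.

\subsection*{(A2) Regularity and cusps}
The schemes $\X_r$ and $\wt\X_r$ are regular, and they are smooth over $R_r$ away from the supersingular points. Their special fibers are reduced unions of Igusa curves. These curves all pass through each supersingular point and are otherwise disjoint \cite[\S\S13.7, 13.11]{KM}. After an unramified extension, the completion along a cusp of width $w$ is a power series ring in $q^{1/w}$ \cite[10.9.1]{KM}.

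The quotients $\X_{r,t}$ are normal with reduced special fibers. All these models remain normal after extension of the valuation ring.

\subsection*{(A3) Components}
The components of the special fiber of $\wt\X_t$ are indexed by $\mathbf P^1(\Z/p^t)$. The cusp $x/y$, in lowest terms, lies on the component $(x:y)$. The components of a quotient are the orbits.

On $\X_{r,t}$, the \emph{depth} of the component through $x/y$ is $a=\min(t,v_p(y))$. Along that component, away from the supersingular points, the connected part of the cyclic subgroup of order $p^t$ has order $p^a$. The width of $x/y$ on $X_t$ is $Np^t/\gcd(Np^t,y)$. The maps $\rho,\sigma:\X_{r,t}\to\X_{r,t-1}$ send depth $a$ to $\min(a,t-1)$ and $\max(a-1,0)$ respectively.

If $r\ge2n$, the components of $\Xb_{r,t}$ of depth less than $n$ are indexed by $p^{1-n}\Z/\Z$, through the class of $x/y$ in $\Q_p/\Z_p$.

On $\X_r$ there is one component $I_r^\infty$ of depth $r$ and one component $I_r^0$ of depth $0$. Both are the Igusa curve of level $p^r$. Away from the supersingular points, $\Delta_\nu/\Delta_r$ acts freely on both, and $\rho:\X_s\to\X_r\otimes R_s$ is \'etale along $I_s^\infty$. See \cite[Chapters 12--13]{KM} and \cite[Appendix B]{C1}.

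\subsection*{(A4) Degeneracy maps and translations}
Maps of modular curves induced by rational matrices extend to finite maps of normal models. Indeed, each modular equation defines a subscheme of $\mathbf P^1_\Z\times\mathbf P^1_\Z$ that is finite over both factors.

For $u\in p^{-m}\Z$ and $s\ge r+2m$, translation by $u$ defines $\tau_u:X_s\to X_r$. It fixes $\infty$ and multiplies $q$ by a $p^m$-th root of unity. So it is defined over $K_s$, and it agrees with $\rho$ on $I_s^\infty$. The translation $\tau_{1/p}$ is an automorphism of $Y_r$ of order $p$, and $\sigma:Y_r\to X_r$ is the quotient map.

\subsection*{(A5) Level $\Gamma_0(p^{2c})$}
The Katz--Mazur model of level $\Gamma_1(N)\cap\Gamma_0(p^{2c})$ over $\Z_p$ is regular. At a supersingular point, its maximal ideal is generated by $p$ and the deformation parameters of the source and target of the universal isogeny. The middle component of the special fiber passes through this point and has multiplicity $p^{c-1}(p-1)$ \cite[5.1.1, 13.4.7]{KM}.

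\subsection*{(A6) Tubes}
Let $\mathcal T$ be a normal, proper, flat curve over the integers of a finite extension of $\Q_p$, with geometrically reduced special fiber. The tube over $\mathbf C_p$ of a connected closed subset of $\overline{\mathcal T}$ is connected. Indeed, an idempotent on the tube is power-bounded, and so comes from the formal completion along that subset \cite[Theorem 7.4.1]{dJ}. For closed points, see also \cite{Bosch}.

\begin{thebibliography}{BGR84}

\bibitem[AI21]{AI} F.~Andreatta and A.~Iovita, \emph{Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms}, Duke Math. J. \textbf{170} (2021).

\bibitem[Ax70]{Ax} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[Ber93]{Berkovich} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

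\bibitem[Bos77]{Bosch} S.~Bosch, \emph{Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider R\"aume}, Math. Ann. \textbf{229} (1977), 25--45.

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BP22]{BP} G.~Boxer and V.~Pilloni, \emph{Higher Hida and Coleman theories on the modular curve}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem[Buz03]{Buzzard} K.~Buzzard, \emph{Analytic continuation of overconvergent eigenforms}, J. Amer. Math. Soc. \textbf{16} (2003), 29--55.

\bibitem[Cai18a]{C1} B.~Cais, \emph{The geometry of Hida families I: $\Lambda$-adic de Rham cohomology}, Math. Ann. \textbf{372} (2018); arXiv:1407.5707.

\bibitem[Cai18b]{C2} B.~Cais, \emph{The geometry of Hida families II: $\Lambda$-adic $(\varphi,\Gamma)$-modules and $\Lambda$-adic Hodge theory}, Compos. Math. \textbf{154} (2018); arXiv:1407.5709.

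\bibitem[CW21]{CW} P.~Colmez and S.~Wang, \emph{Une factorisation de la cohomologie compl\'et\'ee et du syst\`eme de Beilinson--Kato}, arXiv:2104.09200.

\bibitem[dJ95]{dJ} A.~J. de~Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995), 5--96.

\bibitem[DI95]{DI} F.~Diamond and J.~Im, \emph{Modular forms and modular curves}, Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17} (1995), 39--133.

\bibitem[Hid86]{Hida} H.~Hida, \emph{Galois representations into $\mathrm{GL}_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986), 545--613.

\bibitem[Kat73]{Katz} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[KM85]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies \textbf{108}, Princeton, 1985.

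\bibitem[Kuh10]{Kuhlmann} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem[Lur20]{Lurie} J.~Lurie, \emph{Full level structures on elliptic curves}, $p$-adic Hodge theory, Simons Symposia, Springer, 2020.

\bibitem[Oht95]{Ohta} M.~Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. \textbf{463} (1995), 49--98.

\bibitem[Poo93]{Poonen} B.~Poonen, \emph{Maximally complete fields}, Enseign. Math. \textbf{39} (1993), 87--106.

\bibitem[RC21]{RC} J.~E. Rodr\'iguez Camargo, \emph{An integral model of the perfectoid modular curve}, J. \'Ec. polytech. Math. \textbf{8} (2021), 1193--1224; numbering as in arXiv:2010.03463.

\bibitem[Sch12]{S1} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem[Sch13a]{S2} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013), e1.

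\bibitem[Sch13b]{S3} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, International Press, 2013, 193--227.

\bibitem[Tat67]{Tate} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Wak13]{Wake} P.~Wake, \emph{The $\Lambda$-adic Eichler--Shimura isomorphism and $p$-adic \'etale cohomology}, arXiv:1303.0406.

\end{thebibliography}
\end{document}
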